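\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\List}{\mathcal{L}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Computing the Exact Minimum-Volume Bounding Box of a Point Set in Three Dimensions in Subcubic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We present a deterministic $O(n^{3-\delta})$-time algorithm, for an absolute constant $\delta>0$, that computes the exact minimum-volume bounding box of $n$ points in $\R^3$. The best previous bound was $O(n^3)$, obtained by O'Rourke in 1985. The same method finds the bounding box of minimum surface area, and decides whether a point set fits into a given box. We also show that a set of $n$ points can have $\Omega(n^3)$ locally minimal bounding boxes, so no algorithm that inspects all of them is subcubic.
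\end{abstract}

\section{Introduction}

The subject of this paper is the following problem:
\begin{quote}
Given a set $S$ of $n$ points in $\R^3$, find a box of the smallest possible volume, in any orientation, that contains $S$.
\end{quote}
We show that it can be solved exactly in $O(n^{3-\delta})$ time, for a constant $\delta>0$.

Tight oriented boxes are a basic tool in collision detection and rendering~\cite{GLM96}, and they also arise in packing and in shape analysis. In the plane, rotating calipers find the minimum-area bounding rectangle in $O(n\log n)$ time~\cite{Tou83}. In three dimensions, O'Rourke~\cite{OR85} proved that an optimal box has two adjacent faces that are flush with edges of the convex hull. Trying all pairs of edges, and spending linear time on each pair, he obtained an $O(n^3)$-time algorithm. We know of no improvement of this bound in the four decades since.

Later work gave up exactness. Barequet and Har-Peled~\cite{BH01} compute a $(1+\eps)$-approximation in $O(n+1/\eps^{4.5})$ time, by running O'Rourke's algorithm on a small polytope that approximates the convex hull. They also describe a variant, due to Erickson, that takes $O(n\log n+1/\eps^3)$ time. This approach is now part of the theory of coresets~\cite{AHV04}. In practice one often uses heuristics, such as principal components~\cite{GLM96} or local search in the rotation group~\cite{CGM11}.

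The cubic bound is not just the result of a weak optimality condition. We show that the volume, as a function of the orientation of the box, can have $\Omega(n^3)$ strict local minima (Theorem~\ref{thm:minima}). A faster algorithm must therefore be able to discard locally optimal boxes without examining them one by one.

Our algorithm (Theorem~\ref{thm:main}) does this as follows. We cut the sphere of directions into coarse cells, on each of which only about $g$ points of $S$ are extreme, where $g$ is a small power of $n$. The problem then reduces to about $n^3/g$ \emph{queries}. A query specifies a coarse cell for the first axis of the box, a coarse cell for the second axis, and a constant amount of data for the third axis. It asks for the best box consistent with these choices. We answer it in about $\sqrt g$ time, which is too little even to read the points of its two cells. This is possible because the pairs of cells that contain orthogonal directions can be grouped into large blocks of the form ``rows $\times$ columns,'' and the work within a block can be shared through a matrix product.

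The last step rests on the recent algorithm of Alman and Vassilevska Williams~\cite{AV26} for selected entries of a thin matrix product, with which they solved 3SUM in truly subquadratic time and all-pairs shortest paths in truly subcubic time. Their applications to real inputs use a reduction of Chan, Vassilevska Williams, and Xu~\cite{CVX22}, which is based on Fredman's trick~\cite{Fre76} and compares sums of input numbers. In our problem the quantities being compared are algebraic functions that mix the data of all three axes. We handle them by eliminating the coordinates of the query one at a time, in the spirit of cylindrical algebraic decomposition~\cite{Col75}. An algebraic form of Fredman's trick was used earlier by Barequet and Har-Peled's colleagues in computational geometry, notably Barba et al.~\cite{BCILOS19}, to obtain subquadratic decision trees and small speedups for algebraic 3SUM. Our $\delta$ is extremely small and we do not estimate it. The result settles whether the exponent $3$ can be beaten, but it does not give a practical algorithm.

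Section~\ref{sec:notation} fixes the notation and the model of computation. Section~\ref{sec:lists} develops the data structure that answers the queries, and Section~\ref{sec:alg} presents the algorithm. Section~\ref{sec:minima} constructs point sets with many locally minimal boxes. Section~\ref{sec:conclusion} lists some open problems.

\section{Notations and Definitions}
\label{sec:notation}

We write $[s]=\{1,\dots,s\}$. A \emph{sign} is one of $+,0,-$. The notation $\Ot(\cdot)$ hides factors polylogarithmic in the input size. A \emph{direction} is a point of the unit sphere, and $v^\perp$ is the great circle of directions orthogonal to a vector $v\neq0$. The \emph{width} of $S$ in direction $u$ is
\[
 w(u)=\max_{p\in S}\ip pu+\max_{p\in S}\ip p{-u}.
\]
A \emph{frame} is a triple $U=(u_1,u_2,u_3)$ of orthogonal directions with $u_3=u_1\times u_2$. The frames form the compact group $SO(3)$. The smallest bounding box of $S$ whose edges are parallel to the axes of $U$ has volume $V(U)=w(u_1)w(u_2)w(u_3)$.

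A set, or the graph of a partial function, is \emph{fixed semi-algebraic} if it is defined by a first-order formula over the reals, with integer coefficients, that does not depend on the input. By the Tarski--Seidenberg theorem (see~\cite{BPR06}), such a set is a Boolean combination of a constant number of sign conditions on polynomials of constant degree.

We use the real RAM in which arithmetic operations, comparisons, and finding the real roots of a polynomial of constant degree take constant time. Thus a fixed semi-algebraic function can be evaluated in constant time. Indices and counters are integers of $O(\log n)$ bits, and real numbers are never rounded. We make no general-position assumption.

Finally, we need cuttings in the following form.

\begin{lemma}\label{lem:cutting}
Given $M$ points in $\R^d$ (for a fixed $d$), $N$ affine functions, and $t\ge1$, one can do the following in $O((M+N)t^d)$ time: partition the points into $O(t^d)$ classes, and list for each class at most $N/t$ \emph{exceptional} functions, so that every other function has constant sign on the class.
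\end{lemma}

\begin{proof}
If $t>N$, group the points by their sign vectors. Otherwise, the algorithm of Chazelle~\cite{Cha93} divides $\R^d$, in $O(Nt^{d-1})$ time, into $O(t^d)$ possibly unbounded simplices, the interior of each being crossed by at most $N/t$ of the zero sets. Assign each point to a relatively open face that contains it, of one of these simplices. An affine function that does not have constant sign on such a face is both positive and negative on it, so its zero set crosses the interior of the simplex.
\end{proof}

\section{Searching in Pairs of Lists}
\label{sec:lists}

In this section we have $M$ \emph{rows} and $N$ \emph{columns}. Row $I$ holds a list $a_{I,1},\dots,a_{I,s}$, and column $J$ holds a list $b_{J,1},\dots,b_{J,s}$, where $s\ge2$ and the list entries are points in a space of fixed dimension. A query names a row $I$, a column $J$, and a point $c\in\R^e$. We call $e$ the \emph{order} of the query.

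\begin{defn}
Let $\Phi$ be a fixed semi-algebraic set, and let $F$ be a fixed semi-algebraic real-valued partial function.
\begin{itemize}
\item A \emph{counting query} for $\Phi$ also gives an interval $\Lambda\subseteq[s]$. It asks for the number of $k\in\Lambda$ with $(a_{I,k},b_{J,k},c)\in\Phi$.
\item A \emph{predecessor query} for $F$ also gives $y\in\R\cup\{\infty\}$. It asks for an index $k$, if there is one, for which $F(a_{I,k},b_{J,k},c)$ is defined, is at most $y$, and is as large as possible.
\end{itemize}
A type of query is \emph{cheap} if for every $\eta>0$ there is a constant $C$ such that, after $\Ot(MN+(M+N)s^C)$ deterministic preprocessing time, each query can be answered deterministically in $\Ot(s^\eta)$ time.
\end{defn}

Our goal is to show that all these queries are cheap. We will repeatedly use the following observation. For a constant $j$, form new lists indexed by $[s]^j$ in lexicographic order, whose entry $(k_1,\dots,k_j)$ is the concatenation of the old entries $k_1,\dots,k_j$. The tuples with prescribed $k_1,\dots,k_{i-1}$ and with $k_i\in\Lambda$ form an interval. A cheap query on the new lists also meets the required bounds in terms of $s$: use $\eta/j$ in place of $\eta$, and enlarge $C$.

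\subsection{Entries of a Thin Matrix Product}

The construction in the next lemma is that of Alman and Vassilevska Williams~\cite[Section~4]{AV26}, which builds on an identity of Sch\"onhage~\cite{Sch81} and on Coppersmith's algorithm~\cite{Cop82}. We need it with other parameters: the preprocessing has to save a full factor of $D$ however small the query exponent is, and in return the matrices may be very thin. An offline version of this tradeoff follows from Karingula and Lovett~\cite[Theorem~2.1]{KL26}. We include a proof for completeness.

\begin{lemma}\label{lem:thin}
For every $\eta>0$ there is a constant $C$ with the following property. Given $X\in\{0,1\}^{M\times D}$ and $Y\in\{0,1\}^{D\times N}$ with $D\ge2$, one can build in $O(MN/D+(M+N)D^C)$ time a data structure that returns any entry of $XY$ in $O(D^\eta)$ time.
\end{lemma}

\begin{proof}
\emph{The identity.} Take left variables $x_1,x_2,x_3,p_{ij}$ and right variables $y_1,y_2,y_3,q_{ij}$, where $i,j\in[2]$. Call the $x$'s and $y$'s \emph{outer}, and the $p$'s and $q$'s \emph{inner}. As abbreviations, put $p_{3j}=-p_{1j}-p_{2j}$ and $q_{i3}=-q_{i1}-q_{i2}$ for $i,j\in[2]$, and put $p_{i3}=q_{3j}=0$ for $i,j\in[3]$. Let $T=\{0\}\cup[3]^2$, and define
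\[
 \alpha_{ij}=x_i+p_{ij},\quad \beta_{ij}=y_j+q_{ij},\quad
 \alpha_0=-(x_1+x_2+x_3),\quad \beta_0=y_1+y_2+y_3.
\]
Since $\sum_ip_{ij}=0$ for every $j$, and $\sum_jq_{ij}=0$ for every $i$, we have
\begin{equation}\label{eq:identity}
 \sum_{t\in T}\alpha_t\beta_t=\sum_{i,j\in[2]}p_{ij}q_{ij}.
\end{equation}

\emph{Parameters.} Choose $\theta\in(0,1)$ so small that $\theta^{-\theta}(1+9\theta)\le4^{\eta/2}$. Then choose an integer $\lambda$ so large that $\rho=9/(\lambda-1)$ satisfies $\rho^\theta\le1/32$. Put
\[
 m=\lceil\log_4D\rceil,\quad L=\lambda m,\quad h=\lceil\theta m\rceil,\quad
 \kappa=\Big\lfloor\tbinom Lm^{1/2}\Big\rfloor,\quad Z=\kappa\,3^{L-m}.
\]
Fix distinct $m$-element sets $Q_{\mu\nu}\subseteq[L]$ for $\mu,\nu\in[\kappa]$. Pad the matrices with zeros, index the inner dimension by $([2]^2)^m$, and cut $X$ into bands of $Z$ rows and $Y$ into bands of $Z$ columns. Index the rows of a band by $(\mu,i)$ and the columns of a band by $(\nu,j)$, where $i,j\in[3]^{L-m}$. A \emph{tile} is a pair of a row band and a column band.

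\emph{Encoding a band.} Let $u$ be a word of length $L$ over the seven left variables. Suppose that its inner letters occupy exactly the positions of some $Q_{\mu\nu}$, that their subscripts spell $k$, and that the subscripts of its outer letters spell $i$. Then put $\xi(u)=X[(\mu,i),k]$. For all other words put $\xi(u)=0$. In the same way, put $\zeta(v)=Y[k,(\nu,j)]$ or $\zeta(v)=0$ for a word $v$ over the right variables. For $t\in T^L$, let
\[
 A(t)=\sum_u\xi(u)\prod_{l=1}^L[u_l]\alpha_{t_l},\qquad
 B(t)=\sum_v\zeta(v)\prod_{l=1}^L[v_l]\beta_{t_l},
\]
where $[z]\alpha$ is the coefficient of $z$ in $\alpha$. The array $A$ depends only on the row band, and $B$ only on the column band. Each is computed in $2^{O(L)}=D^{O(1)}$ time.

\emph{Patterns.} Fix a tile. For a \emph{pattern} $\omega\in(T\cup\{*\})^L$, let $\Sigma(\omega)$ be the sum of $A(t)B(t)$ over all words $t\in T^L$ that agree with $\omega$ outside its stars. We claim that the entry $((\mu,i),(\nu,j))$ of the tile equals $\Sigma(\omega)$, where $\omega$ has stars on $Q_{\mu\nu}$ and has the pairs $(i_1,j_1),\dots,(i_{L-m},j_{L-m})$ in the other positions.

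Indeed, the coefficient of $\xi(u)\zeta(v)$ in $\Sigma(\omega)$ is a product over the $L$ positions. By~\eqref{eq:identity}, a starred position $l$ contributes $1$ if $u_l$ and $v_l$ are inner letters with the same subscript, and contributes $0$ otherwise. Words in the supports of $\xi$ and $\zeta$ have exactly $m$ inner letters, so in a nonzero term all the other letters are outer. The only monomial of $\alpha_{ab}\beta_{ab}$ in outer variables is $x_ay_b$. Hence the outer letters spell $i$ and $j$, and $\Sigma(\omega)=\sum_kX[(\mu,i),k]\,Y[k,(\nu,j)]$, as claimed.

\emph{Preprocessing.} The \emph{weight} of a pattern is the number of its letters that are $0$ or $*$. For every tile we store in a trie the values $\Sigma(\omega)$ of all patterns of weight at most $m-h$. They are computed in order of the number of stars. A pattern without stars needs one multiplication. Otherwise $\Sigma(\omega)$ is the sum of ten stored values, obtained by replacing the first star by each letter of $T$; this does not increase the weight.

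Let $n_j=\binom Lj9^{L-j}$. For $j\le m$ we have $n_{j-1}/n_j=9j/(L-j+1)\le\rho\le1/2$, and $n_m\le4Z^2$. So the number of stored patterns is
\[
 \sum_{j\le m-h}2^jn_j\le2^m\cdot2\rho^hn_m\le 8Z^2/16^m.
\]
Each costs $O(L)$ time, so a tile costs $O(Z^2/D)$. All the tiles cost $O((M+Z)(N+Z)/D)$, and $Z=D^{O(1)}$. All the numbers have $O(\log D)$ bits.

\emph{Queries.} Start with the pattern of the requested entry, which has weight $m$, and recursively expand the first star. Stop when the weight drops to $m-h$, and look the value up, or when no star is left, and multiply $A(t)$ by $B(t)$. Every nonzero letter that replaces a star lowers the weight by one. Thus a leaf of the recursion is determined by at most $h$ of the $m$ starred positions and the nonzero letters put in them. The number of leaves is at most
\[
 \sum_{j\le h}\binom mj9^j\le\theta^{-h}(1+9\theta)^m\le\theta^{-1}4^{\eta m/2}=O(D^{\eta/2}),
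\]
and each takes $O(L)=O(\log D)$ time.
\end{proof}

\subsection{Answering the Queries}

We proceed by induction on the order.

\begin{lemma}\label{lem:base}
All counting queries of order $0$ are cheap.
\end{lemma}

\begin{proof}
Membership of $(a,b)$ in $\Phi$ is determined by the signs of $O(1)$ polynomials. Replace $a$ by the vector $\hat a\in\R^d$ of its monomials up to the degree of these polynomials. For every $b$ the polynomials then become affine functions of $\hat a$.

For each $k\in[s]$, apply Lemma~\ref{lem:cutting} with $t=s$ to the $M$ points $\hat a_{I,k}$ and the $O(N)$ affine functions of the points $b_{J,k}$. This divides the rows into $O(s^d)$ classes. Call a column \emph{exceptional} for a class if one of its functions is. Each class has $O(N/s)$ exceptional columns. For any other column $J$, the truth value of $(a_{I,k},b_{J,k})\in\Phi$ is the same for all the rows $I$ of the class.

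Define two matrices whose inner index is a pair $(k,\gamma)$, where $\gamma$ is a class for $k$. Let $X[I,(k,\gamma)]=1$ if $I\in\gamma$. Let $Y[(k,\gamma),J]=1$ if $J$ is not exceptional for $\gamma$ and the common truth value is ``true.'' All other entries are $0$. The inner dimension $D$ satisfies $s\le D=O(s^{d+1})$.

There are $s\cdot M\cdot O(N/s)=O(MN)$ triples $(I,J,k)$ in which $J$ is exceptional for the class of $I$. We test them directly, and store those that satisfy $\Phi$ in lexicographic order. Next, for every $k_0\in[s]$ we replace by zeros the columns of $X$ with $k>k_0$, and build the structure of Lemma~\ref{lem:thin} with exponent $\eta/(d+1)$. These $s$ structures take $O(MN+(M+N)s^{O(1)})$ time in total, because $D\ge s$.

The count for the interval $[k_0]$ is the entry $(I,J)$ of the $k_0$th product, plus the number of stored triples $(I,J,k)$ with $k\le k_0$. The latter is found by binary search. Any interval is a difference of two such intervals.
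\end{proof}

\begin{lemma}\label{lem:pred}
If all counting queries of order $e$ are cheap, then so are all predecessor queries of order $e$.
\end{lemma}

\begin{proof}
Fix a query and write $F_k=F(a_{I,k},b_{J,k},c)$. We maintain a lower end, which is either $-\infty$ or a value $F_{k^-}\le y$, and an upper end, which is either $+\infty$ or a value $F_{k^+}>y$. Initially both ends are infinite. An index $k$ is \emph{active} if $F_k$ is defined and lies strictly between the ends. When no index is active, the answer is $k^-$, or ``none'' if the lower end is still $-\infty$.

Suppose that $z\ge1$ indices are active. The \emph{score} of an active index $k$ is the number of pairs of active indices $(k',k'')$ with $F_{k'}\le F_k\le F_{k''}$. The $i$th active index in sorted order has score at least $i(z+1-i)$, so the average score is at least $(z+1)(z+2)/6>z^2/6$.

For an interval $\Lambda$, the number of active indices in $\Lambda$ is given by a counting query on the lists indexed by $(k^-,k^+,k)$. Their total score is given by a counting query on the lists indexed by $(k^-,k^+,k,k',k'')$. The predicates involve $c$ but not $y$, so these queries have order $e$. (We prepare four versions of each, according to which ends are infinite.)

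Starting from $\Lambda=[s]$, repeatedly halve $\Lambda$, and keep a half that contains an active index and whose average score is at least that of $\Lambda$. After $O(\log s)$ steps we hold an active index $k$ with score at least $z^2/6$. Hence at least $z/6$ active indices have values $\le F_k$, and at least $z/6$ have values $\ge F_k$. We compare $F_k$ with $y$ directly and make it the new lower or upper end. At least $z/6$ indices cease to be active. The whole search therefore uses $O(\log^2s)$ counting queries.
\end{proof}

\begin{lemma}\label{lem:step}
If all counting queries of order $e$ are cheap, then so are all counting queries of order $e+1$.
\end{lemma}

\begin{proof}
Write $c=(c',y)$ with $c'\in\R^e$. For any $a,b,c'$, the set $\{y'\in\R:(a,b,c',y')\in\Phi\}$ has at most $\mu$ boundary points, for a constant $\mu$ that depends only on $\Phi$. Its $j$th smallest boundary point is a fixed semi-algebraic partial function of $((a,j),b,c')$. Form lists indexed by $(k,j)\in[s]\times[\mu]$, with entries $(a_{I,k},j)$ and $b_{J,k}$.

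Given a query, let $\Phi_k\subseteq\R$ be the above set for $a_{I,k},b_{J,k},c'$. We must count the indices $k\in\Lambda$ with $y\in\Phi_k$. By Lemma~\ref{lem:pred}, one cheap query finds the largest $y^*\le y$ that is a boundary point of any of $\Phi_1,\dots,\Phi_s$. Say it is the $j^*$th boundary point of $\Phi_{k^*}$. There are three cases.
\begin{enumerate}
\item If $y^*=y$, then $y\in\Phi_k$ if and only if $y^*\in\Phi_k$.
\item If $y^*<y$, then no $\Phi_k$ has a boundary point in $(y^*,y]$. So $y\in\Phi_k$ if and only if $\Phi_k$ contains $(y^*,y^*+\eps)$ for some $\eps>0$.
\item If $y^*$ does not exist, then $y\in\Phi_k$ if and only if $\Phi_k$ contains all sufficiently negative numbers.
\end{enumerate}
In each case the new condition is a fixed first-order formula in $(a_{I,k^*},j^*,a_{I,k})$, $(b_{J,k^*},b_{J,k})$, and $c'$, in which $y$ does not occur. Hence the answer is given by one counting query of order $e$ on lists indexed by $(k^*,j^*,k)$.
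\end{proof}

By the last three lemmas, counting and predecessor queries of every fixed order are cheap. A predecessor query for $-F$ with $y=\infty$ gives the form that we will use.

\begin{lemma}\label{lem:min}
Let $F$ be a fixed semi-algebraic partial function, and let $\eta>0$. There is a constant $C\ge1$ such that, after $\Ot(MN+(M+N)s^C)$ preprocessing time, one can find for any given $I,J,c$, in $\Ot(s^\eta)$ time, an index $k$ that minimizes $F(a_{I,k},b_{J,k},c)$, or report that all these values are undefined.\qed
\end{lemma}

\section{A Subcubic Exact Algorithm}
\label{sec:alg}

Throughout this section $g$ is an integer with $\log n\le g\le n$, to be chosen at the end, and $r=(n/g)\log n\le n$.

\subsection{Coarsening the Normal Diagram}

The normal diagram of the convex hull of $S$ divides the sphere into convex regions, of total complexity $O(n)$, on each of which one point of $S$ is extreme. Cut these regions by the three coordinate planes and triangulate them. In $O(n\log n)$ time we get a set $\T$ of $O(n)$ closed spherical triangles that cover the sphere and have disjoint interiors. Each $\tau\in\T$ lies in one octant, and comes with a point $p_\tau\in S$ that is extreme in all the directions of $\tau$.

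A \emph{piece} is a pair $\pi=(\tau,\tau')$ of triangles of $\T$. Put $\Reg(\pi)=\tau\cap(-\tau')$ and $d_\pi=p_\tau-p_{\tau'}$. Then
\begin{equation}\label{eq:width}
 w(u)=\ip{d_\pi}u\qquad\text{for all }u\in\Reg(\pi).
\end{equation}
We represent a piece by $d_\pi$ and the six vertices of its triangles, that is, by a point of $\R^{21}$.

For a set $K$ of great circles, $\A(K)$ denotes their arrangement, and a \emph{cell} is an open two-dimensional face of it.

\begin{lemma}\label{lem:coarse}
One can compute in $\Ot(n)$ time a set $K$ of $O(r)$ great circles, including the three coordinate circles, such that every cell of $\A(K)$ meets $O(g\log n)$ triangles of $\T$.
\end{lemma}

\begin{proof}
We treat each octant separately. Project it centrally onto a plane, so that great circles correspond to lines. Sort the corners of its triangles by abscissa, and add to $K$ the vertical line through every $g$th corner. Each of the resulting open slabs contains fewer than $g$ corners. A triangle that meets a slab either has a corner in it or spans it from side to side.

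Build a segment tree on the slabs, and store each triangle at the $O(\log n)$ canonical nodes that represent the slabs it spans. The triangles stored at a node span a common strip and have disjoint interiors, so they are ordered from bottom to top. At every node select every $g$th triangle in this order, and add to $K$ the three lines through its sides. In total we have added $O((n/g)\log n)$ lines.

A cell lies in a single slab. It is connected and avoids the sides of the selected triangles. So, at each of the $O(\log n)$ nodes on the path from this slab to the root, it cannot meet two triangles that have a selected triangle between them. Hence it meets at most $g+1$ triangles of each such node, and fewer than $g$ further triangles with a corner in the slab.
\end{proof}

From now on, ``cell'' means a cell of $\A(K)$. There are $O(r^2)$ cells, each a convex polygon inside an octant. If $\Delta$ is a cell, then so is $-\Delta$. Let $\List(\Delta)$ be the list of all pieces $(\tau,\tau')$ such that $\tau$ meets $\Delta$ and $\tau'$ meets $-\Delta$. This list has $O(g^2\log^2n)$ pieces. Their regions are closed and cover $\Delta$, so they cover its closure as well. Testing every cell against every triangle, we compute all the lists in $\Ot(r^2n+r^2g^2)=\Ot(n^2r)$ time.

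\subsection{Listing the Queries}

Let $H$ be the set of the $O(n)$ great circles that contain the sides of the triangles of $\T$. A frame is \emph{generic} if $u_1$ and $u_2$ lie on no circle of $K$, and $u_3$ lies on no circle of $H$. The generic frames are open and dense in $SO(3)$. The \emph{label} of a generic frame is the unique triple $(\Delta_1,\Delta_2,\pi)$ of two cells and a piece with $u_1\in\Delta_1$, $u_2\in\Delta_2$, and $u_3\in\Reg(\pi)$. The labels will be our queries.

\begin{lemma}\label{lem:labels}
There are $O(n^2r)$ labels, and one can list them in $\Ot(n^2r)$ time.
\end{lemma}

\begin{proof}
Fix a normal vector for each circle of $K$. Call a direction \emph{regular} if it lies on no circle of $H$ and is parallel to none of these normals. For a frame $U$, let
\[
 U^\varphi=(u_1\cos\varphi+u_2\sin\varphi,\ u_2\cos\varphi-u_1\sin\varphi,\ u_3)
\]
be its rotation about the third axis. An \emph{event} is a triple $E=(\nu,i,\sigma)$, where $\nu$ is one of the normals, $i\in\{1,2\}$, and $\sigma=\pm1$. There are $O(r)$ events. For a regular direction $u$, let $U_E(u)$ be the frame with $u_3=u$ and $u_i=\sigma(u\times\nu)/|u\times\nu|$.

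Let $(u_1,u_2,u)=U_E(u)$. For every normal $\nu'$, the numbers $\ip{\nu'}{u_1}$ and $\ip{\nu'}{u_2}$ are not both zero, since $u$ is regular. Their signs therefore determine on which side of the circle of $\nu'$ each of the first two axes of $U_E(u)^\varphi$ lies, for all small $\varphi>0$. So these frames are generic and have a common label, which we denote by $\Lambda_E(u)$.

Up to a positive factor, and up to signs and an order that depend only on $E$, the two numbers above are
\[
 \ip{\nu'}{u\times\nu}\qquad\text{and}\qquad\ip{\nu'}{u\times(u\times\nu)}.
\]
Hence $\Lambda_E(u)$ is determined by the signs at $u$ of $O(n)$ homogeneous polynomials of degree at most two: these two for every $\nu'$, and the linear forms that define $H$. Discard those that vanish identically, and let $\A_E$ be the arrangement of the zero sets of the others on the sphere. It is an arrangement of $O(n)$ conics, so it has $O(n^2)$ open faces, and a sweep finds a regular point in each of them in $O(n^2\log n)$ time. At each such point $u$ we compute $\Lambda_E(u)$ in $O(\log n)$ time, by locating $\pm u$ in $\T$ and locating the two infinitesimally rotated axes in $\A(K)$. We do this for all the events.

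It remains to show that every label is found. The frames with a given label form an open set, so their third axes fill an open subset of the sphere. Choose such a frame $U$ for which $u=u_3$ is regular and lies in an open face of every $\A_E$. Decrease $\varphi$ from $0$ until, for the first time, one of the first two axes of $U^\varphi$ lies on a circle of $K$. This happens within half a turn, since $u^\perp$ meets every great circle. The frame reached is $U_E(u)$ for some event $E$, and $\Lambda_E(u)$ is the label of $U$. As $\Lambda_E$ is constant on the regular points of the face of $\A_E$ that contains $u$, this label is listed.
\end{proof}

\subsection{Grouping the Orthogonal Pairs}

A pair of cells $(\Delta_1,\Delta_2)$ is \emph{orthogonal} if there are $u_1\in\Delta_1$ and $u_2\in\Delta_2$ with $\ip{u_1}{u_2}=0$. The two cells of every label form such a pair. There are $O(r^4)$ pairs of cells, which is too many to hand to Lemma~\ref{lem:min}. We now cover the orthogonal pairs by blocks that have total area $O(r^3)$ and polynomially smaller total perimeter.

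The next lemma is a weak form of the known bounds on biclique partitions in the plane (see, e.g.,~\cite{AES24}). We recall the standard primal--dual proof.

\begin{lemma}\label{lem:biclique}
Let $A$ and $B$ be sets of at most $m$ objects each. Suppose that every $a\in A$ has a nonzero vector $v(a)\in\R^3$, and every $b\in B$ has two nonzero vectors $p_1(b),p_2(b)\in\R^3$. In $O(m^{11/8})$ time one can partition the set of pairs $(a,b)$ with
\[
 \sgn\ip{v(a)}{p_1(b)}\neq\sgn\ip{v(a)}{p_2(b)}
\]
into products $A_i\times B_i$ with $\sum_i(|A_i|+|B_i|)=O(m^{11/8})$.
\end{lemma}

\begin{proof}
The set is a disjoint union of six sets, each defined by conditions $\sgn\ip{v(a)}{p_j(b)}=\sigma_j$ for $j=1,2$. Let $T_k(m)$ bound both the time and the output size when only the conditions with $j\le k$ are imposed. Clearly $T_0(m)=O(m)$.

Let $k\ge1$, let $t$ be a large constant, and assume $m\ge t^3$; smaller inputs are handled by brute force. Scale each $v(a)$ by a positive factor so that it lies on a face of the cube $[-1,1]^3$. On each face apply Lemma~\ref{lem:cutting}, with $d=2$, to the functions $\ip{\cdot}{p_k(b)}$. After splitting the large classes, we have $O(t^2)$ classes $A'$ of size at most $\lceil m/t^2\rceil$, each with a set $B'$ of at most $m/t$ exceptional objects. For $b\notin B'$ the $k$th condition holds either on all of $A'$ or nowhere on it. The objects for which it holds form, with $A'$, one problem with $k-1$ conditions.

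For each remaining product $A'\times B'$, repeat this step with the roles of $v$ and $p_k$ exchanged. This yields $O(t^2)$ problems with $k-1$ conditions, and $O(t^2)$ problems with $k$ conditions in which both sets have size at most $2m/t^3$. Thus
\[
 T_k(m)\le c_0t^4\,T_k(2m/t^3)+O(T_{k-1}(m)+m),
\]
where $c_0$ does not depend on $t$. For large $t$ we have $c_0t^4(2/t^3)^{11/8}\le1/2$, and so $T_k(m)=O(m^{11/8})$ for $k=1,2$.
\end{proof}

\begin{lemma}\label{lem:blocks}
One can compute in $O(r^3)$ time a family of \emph{blocks} $R_i\times C_i$, where $R_i$ and $C_i$ are lists of cells, such that every orthogonal pair belongs to some block, and
\[
 \sum_i|R_i|\,|C_i|=O(r^3),\qquad\sum_i(|R_i|+|C_i|)=O(r^{11/4}).
\]
\end{lemma}

\begin{proof}
A \emph{corner} is a cell together with one of its vertices, and a \emph{side} is a cell together with one of its edges. There are $O(r^2)$ of each. A corner with vertex $v$ is \emph{incident} to a side with edge $pq$ if $\sgn\ip vp\ne\sgn\ip vq$.

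In that case the closed edge $pq$ meets $v^\perp$ but is not contained in it. A circle of $K$ other than $v^\perp$ meets $v^\perp$ in two points, so it carries at most four such edges. Every edge bounds two cells. Hence a corner is incident to $O(r)$ sides, and there are $O(r^3)$ incident pairs.

Partition the incident pairs into products by Lemma~\ref{lem:biclique}, with $m=O(r^2)$. In every product replace each corner and each side by its cell, keeping repetitions, and add the transposed block as well. Both sums are as claimed.

Now let $u_1\in\Delta_1$ and $u_2\in\Delta_2$ be orthogonal. Each $u_i$ is a combination, with positive coefficients, of the vertices of $\Delta_i$. Suppose that $\ip vp$ had the same sign for all vertices $v$ of $\Delta_1$ and $p$ of $\Delta_2$. Since $\ip{u_1}{u_2}=0$, this sign would be $0$. That is impossible, because the vertices of a cell span $\R^3$. So there are two pairs $(v,p)$ with different signs. Go from one pair to the other, at each step moving one of the two vertices along an edge of its cell. The sign changes at some step. Therefore a corner of one of the two cells is incident to a side of the other, and $(\Delta_1,\Delta_2)$ lies in a block.
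\end{proof}

\subsection{Computing the Optimal Box}

For three pieces, define
\begin{equation}\label{eq:F}
 F(\pi_1,\pi_2,\pi_3)=\min\Big\{\prod_{i=1}^3\ip{d_{\pi_i}}{u_i}\ \Big|\ U\in SO(3),\ u_i\in\Reg(\pi_i)\text{ for }i=1,2,3\Big\}.
\end{equation}
The minimum is over a compact set, and $F$ is undefined if this set is empty. A direction lies in a triangle exactly when it is a nonnegative combination of its vertices, so $F$ is a fixed semi-algebraic partial function. Let $C$ be the constant of Lemma~\ref{lem:min} for this $F$ and $\eta=1/8$, and set
\[
 g=\big\lceil n^{1/(32C)}\big\rceil.
\]
We may assume that $n$ is large enough for $g\ge\log n$ to hold.

By repeating pieces, pad all the lists $\List(\Delta)$ to a common length $\ell\ge2$ with $\ell=\Ot(g^2)$. Put $s=\ell^2=\Ot(g^4)$. Each block $R_i\times C_i$ becomes an input for Lemma~\ref{lem:min}, with lists indexed by $(k_1,k_2)\in[\ell]^2$. For a row $\Delta_1\in R_i$, entry $(k_1,k_2)$ is the $k_1$th piece of $\List(\Delta_1)$. For a column $\Delta_2\in C_i$, it is the $k_2$th piece of $\List(\Delta_2)$. The query with row $\Delta_1$, column $\Delta_2$, and $c=\pi$ thus returns
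\begin{equation}\label{eq:query}
 \min\{F(\pi_1,\pi_2,\pi)\mid\pi_1\in\List(\Delta_1),\ \pi_2\in\List(\Delta_2)\},
\end{equation}
together with pieces that attain it.

In summary, the algorithm has five steps:
\begin{enumerate}
\item Compute $\T$, $K$, and the lists $\List(\Delta)$, in $\Ot(n^2r)$ time.
\item Compute the blocks of Lemma~\ref{lem:blocks}. Store all their pairs in a dictionary, each with a block that contains it and its position there. This takes $\Ot(r^3)$ time.
\item Build the structure of Lemma~\ref{lem:min} for every block. By Lemma~\ref{lem:blocks}, this takes $\Ot(r^3+r^{11/4}s^C)$ time in total.
\item List the labels by Lemma~\ref{lem:labels}. For each label $(\Delta_1,\Delta_2,\pi)$, find a block that contains $(\Delta_1,\Delta_2)$ and evaluate~\eqref{eq:query}. This takes $\Ot(n^2r\,s^{1/8})$ time.
\item Take the three pieces that gave the smallest value. Find in constant time a frame that attains the minimum in~\eqref{eq:F}, and compute the bounding box of $S$ in this frame in $O(n)$ time.
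\end{enumerate}

We check that the output is optimal. By~\eqref{eq:width}, every defined value of $F$ is $V(U)$ for a frame $U$ that attains the minimum in~\eqref{eq:F}. So the output box has the volume found in step~4. Conversely, let $U$ be a frame that minimizes $V$. It is a limit of generic frames, and by passing to a subsequence we may assume that they all have the same label $(\Delta_1,\Delta_2,\pi)$. Then $u_3\in\Reg(\pi)$, and $u_1,u_2$ lie in the closures of $\Delta_1,\Delta_2$. Hence $u_1\in\Reg(\pi_1)$ and $u_2\in\Reg(\pi_2)$ for some $\pi_1\in\List(\Delta_1)$ and $\pi_2\in\List(\Delta_2)$. The answer~\eqref{eq:query} for this label is therefore at most $V(U)$.

Since $r=\Ot(n/g)$, $s^C=\Ot(n^{1/8})$, and $s^{1/8}=\Ot(\sqrt g)$, the total running time is
\[
 \Ot\Big(\frac{n^3}{g^3}+n^{23/8}+\frac{n^3}{\sqrt g}\Big)=\Ot\big(n^{3-1/(64C)}\big).
\]
Taking $\delta=1/(65C)$, we have proved the main theorem.

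\begin{theorem}\label{thm:main}
There is an absolute constant $\delta>0$ such that, for any set $S$ of $n$ points in $\R^3$, an exact minimum-volume bounding box of $S$ can be computed deterministically in $O(n^{3-\delta})$ time.\qed
\end{theorem}

We did not use O'Rourke's characterization of optimal boxes. The volume entered only through~\eqref{eq:F}, where the product of the three widths may be replaced by any continuous semi-algebraic function of them. Real parameters of this function can be appended to the query point $c$. The same proof thus gives the following.

\begin{theorem}\label{thm:general}
Let $f:\R^3\times\R^j\to\R$ be a fixed continuous semi-algebraic function. There is a constant $\delta_f>0$ such that, given a set of $n$ points in $\R^3$ and $z\in\R^j$, a frame minimizing $f(w(u_1),w(u_2),w(u_3),z)$ can be computed deterministically in $O(n^{3-\delta_f})$ time.\qed
\end{theorem}

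In particular, this covers the bounding box of minimum surface area, the bounding box of shortest diagonal, and the smallest enclosing cube. With $f=\max_i(w(u_i)-z_i)$ it decides whether $S$ can be placed, by a rigid motion, inside a given $z_1\times z_2\times z_3$ box.

\section{The Number of Locally Minimal Boxes}
\label{sec:minima}

A bounding box is \emph{locally minimal} if it is the smallest bounding box in its frame, and this frame is a strict local minimum of $V$ on $SO(3)$.

\begin{theorem}\label{thm:minima}
For every $m\ge1$ there is a set of $12m+6$ points in $\R^3$ that has at least $8m^3$ distinct locally minimal bounding boxes.
\end{theorem}

\begin{proof}
Let $e_1,e_2,e_3$ be the standard basis, with indices taken modulo $3$. Let $\alpha=c_0/m^2$ for a small absolute constant $c_0>0$, and let $P=\{j\alpha\mid j\in\mathbb Z,\ |j|\le m\}$. Take
\[
 S=\big\{\pm\big((1-t^2)e_i+2t\,e_{i+1}\big)\ \big|\ t\in P,\ i\in[3]\big\}.
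\]
For a frame $U$ near the identity, write $u_{ij}=\ip{u_i}{e_j}$ and $x_i=u_{i,i+1}/u_{ii}$. To first order, $U$ is the identity plus a skew-symmetric matrix with entries $\pm x_i$. So $x=(x_1,x_2,x_3)$ is an analytic coordinate system near the identity, and $u_{ii}=1-(x_i^2+x_{i-1}^2)/2+O(|x|^3)$. The analytic function $G(x)=\sum_i\log u_{ii}$ therefore has gradient $-2x+O(|x|^2)$.

For such frames, the extreme points in the directions $\pm u_i$ belong to the chains near $\pm e_i$. Hence $w(u_i)=2u_{ii}(1+\psi(x_i))$, where $\psi(y)=\max_{t\in P}(2ty-t^2)$, and
\[
 \log V=\log8+G(x)+\sum_{i=1}^3\log(1+\psi(x_i)).
\]
Consider the $(2m)^3$ points $x$ in which every $x_i$ is the midpoint of two consecutive elements of $P$. At such a point $|x|=O(m\alpha)$ and $\psi(x_i)=O(m^2\alpha^2)$, and the maximum that defines $\psi(x_i)$ is attained at $t=x_i\pm\alpha/2$. So the one-sided derivative of $\psi$ at $x_i$ along $\xi_i$ is $2x_i\xi_i+\alpha|\xi_i|$. The terms $2x_i\xi_i$ cancel the main term of the gradient of $G$, and the one-sided derivative of $\log V$ along a vector $\xi\ne0$ is
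\[
 \big(\alpha+O(m^2\alpha^2)\big)\sum_i|\xi_i|=\alpha\big(1+O(c_0)\big)\sum_i|\xi_i|>0.
\]
Locally, $\log V$ is a maximum of finitely many smooth functions, so each of these points is a strict local minimum. Distinct frames near the identity give distinct boxes.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We have shown that the exact minimum-volume bounding box in $\R^3$ can be computed in truly subcubic time, although the number of locally minimal boxes can be cubic. The saving in the exponent is tiny. It is lost mainly in Section~\ref{sec:lists}, where every coordinate of the query raises the length of the lists to a constant power. The algorithm also gives up the linear space bound of O'Rourke's method. Three questions remain open:
\begin{itemize}
\item Can the exact problem be solved substantially faster, say in $O(n^{2.9})$ time, or even in near-quadratic time?
\item Is there a subcubic algorithm that uses near-linear space, or one that avoids fast matrix products?
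\item Can the smallest bounding box in $\R^d$, for $d\ge4$, be found polynomially faster than by visiting all the combinatorially distinct orientations?
\end{itemize}

\end{document}
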